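# Phase-field dynamics on the diffusive scale: The Stefan problem as the limit of nonlocal Cahn–Hilliard and Keller–Segel models with degenerate mobility and reactive walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase-separating mixture, observed on scales much larger than its interaction range, is expected to obey a Stefan problem. For nonlocal phase-field models with degenerate mobility, this limit has been obtained formally, or under the assumption that the energies converge at positive times. We remove this assumption. For well-prepared initial data we prove convergence globally in time, in every dimension, and without any regularity of the free boundary. The result covers the Giacomin–Lebowitz equation and the Keller–Segel model with porous medium diffusion. We also couple the bulk to a wall through the reaction rate dependent boundary condition of Knopf, Lam, Liu and Metzger. If the wall releases a phase that wets it completely, the limit is a Stefan problem with dynamic boundary conditions. An example shows that the conclusion can fail otherwise.

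## 1 Introduction

Knopf, Lam, Liu and Metzger [13] model the exchange of material between a binary mixture and its container by a Robin condition that links the chemical potentials in the bulk and on the wall. They determine the limits of fast and slow reactions at a fixed interface width. In applications this width is tiny, so one also wants to know which transport law survives when it tends to zero, and whether the reaction survives with it.

We study this question on the diffusive time scale. We use a nonlocal free energy and a degenerate mobility, which is the form in which Giacomin and Lebowitz [11] derived phase-field dynamics from a particle system. A nonlocal version of the model in [13] with constant mobility was analysed in [14]. With $\Gamma=\partial\Omega$, our system is

$$
\begin{aligned}
&\partial_tu=\operatorname{div}(b(u)\nabla\mu),&&\mu=F'(u)+u-J_\varepsilon*u&&\text{in }Q_T:=\Omega\times(0,T),\\
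&\partial_tv=\Delta_\Gamma\theta-\beta r,&&\theta=G'(v)&&\text{on }\Sigma_T:=\Gamma\times(0,T),\\
&b(u)\partial_{\mathbf n}\mu=r,&&Lr=\beta\theta-\mu&&\text{on }\Sigma_T.
\end{aligned}\tag{1.1}
$$

Here $J_\varepsilon=\varepsilon^{-d}J(\cdot/\varepsilon)$ is an interaction kernel and $F$ is a double-well potential with wells $s_-<s_+$. The function $v$ is the amount of material stored on the wall, $G$ is convex, and $1/L$ is the reaction rate. For $L=\infty$ we have $r=0$ and discard $v$.

The concentration $u$ is measured relative to the composition of the container and is extended by zero outside $\Omega$. The free energy is

$$
E_\varepsilon(u,v)=\int_\Omega F(u)\,dx+\frac14\iint_{\mathbb R^d\times\mathbb R^d}J_\varepsilon(x-y)|u(x)-u(y)|^2\,dx\,dy+\int_\Gamma G(v)\,d\Gamma .
$$

**Two examples.** In the *Giacomin–Lebowitz equation*, $F$ is the Flory–Huggins potential and $b(s)=1-s^2$, up to a translation of $s$. The second example is

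$$
\partial_tu=\Delta u^q-\operatorname{div}(u\nabla J_\varepsilon*u)\quad\text{in }\mathbb R^d,\qquad q>2. \tag{1.2}
$$

For the Bessel kernel $J$, this is the parabolic-elliptic *Keller–Segel model*. One of its phases is the vacuum, where the mobility vanishes.

**The Stefan problem.** For $\varepsilon=0$, the bulk equation is forward-backward parabolic. The energy relaxes to

$$
E_0(u,v)=\int_\Omega F^{**}(u)\,dx+\int_\Gamma G(v)\,d\Gamma ,
$$

where $F^{**}$ is the convex envelope of $F$. Let $\gamma=(F^{**})'$ and $A(s)=\int_{s_+}^sb\gamma'$. The gradient flow of $E_0$ is

$$
\begin{aligned}
&\partial_tu=\Delta A(u)&&\text{in }Q_T,\\
&\partial_tv=\Delta_\Gamma\theta-\beta r,\qquad \theta=G'(v)&&\text{on }\Sigma_T,\\
&\partial_{\mathbf n}A(u)=r,\qquad Lr=\beta\theta-\gamma(u)&&\text{on }\Sigma_T.
\end{aligned}\tag{1.3}
$$

Since $A=0$ on $[s_-,s_+]$, this is a Stefan problem in enthalpy form.

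**Earlier results.** The Stefan regime was found by matched asymptotics, by Pego [15] for the local Cahn–Hilliard equation and by Giacomin and Lebowitz [11] for the nonlocal one. For the local equation in one dimension, convergence from well-prepared data was proved by Bellettini, Bertini, Mariani and Novaga [4] for constant mobility, and by Delgadino [8] for degenerate mobility. Delgadino points out that his method does not reach the nonlocal model that motivated his work. Fukao [9] obtained a Stefan problem with dynamic boundary conditions from potentials whose nonconvex part vanishes in the limit.

For (1.2), Kim, Mellet and Wu [12] proved Γ-convergence of the energies. They also proved convergence of solutions under the additional assumption that the energies converge along the evolution, and they name the removal of such assumptions as an important open problem. We know of no earlier unconditional result for these nonlocal models, even in one dimension.

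**Main results.** We assume convergence of the energy at the initial time only.

- For $L=\infty$, and in particular for (1.2), solutions converge to the unique solution of the Stefan problem. Their energies and fluxes converge as well (Theorem 4.4).
- For $0<L<\infty$, solutions converge along subsequences to a solution of (1.3), provided that the wall is completely wetted by the phase it releases (Theorem 4.5).
- Without this proviso, the reaction can drive well-prepared data into a metastable state, and the limit need not solve (1.3) (Proposition 4.6).

We do not treat $L=0$, and we make no uniqueness claim for (1.3) when $L<\infty$.

**The method.** As in Sandier and Serfaty [16], we conclude by comparing two energy-dissipation relations. In [4, 8], the required lower bound on the dissipation comes from confining oscillations to $[s_-,s_+]$ by a one-dimensional argument.

We instead discard the region where excess energy is present and prove two facts about the remainder. First, its chemical potential, extended by zero, has no jumps in space. This follows from a rigidity property of entire equilibria. Second, its free energy satisfies a one-sided chain rule in time, because a stable phase cannot turn into an oscillating state without a local supply of energy.

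**Structure of this paper.** Section 2 contains the assumptions and the energy identities. Section 3 treats time-independent states with bounded dissipation. The asymptotic limits are established in Section 4. Section 5 controls high densities in the Keller–Segel model.

## 2 Notation and preliminaries

**Notation.** We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\langle\cdot\rangle_B$ for the mean over a set $B$. Positive and negative parts are denoted by $z^\pm\ge0$. Constants $C$ are independent of $\varepsilon$, and subsequences are not relabelled.

**Assumptions.**

**(A1)** We fix $T,\beta>0$ and $L\in(0,\infty]$. The function $G\in C^2(\mathbb R)$ satisfies $G(0)=G'(0)=0$, and $G''$ lies between two positive constants. If $L=\infty$, all terms on $\Gamma$ are omitted.

**(A2)** The kernel $J\in W^{1,1}(\mathbb R^d)$ is even and nonnegative, with $\int J=1$ and $\int|z|(J+|\nabla J|)\,dz<\infty$.

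**(A3)** Let $I=(a_-,a_+)$ with $-\infty<a_-<a_+\le\infty$. The function $F\in C(\bar I)\cap C^2(I)$ is nonnegative and has exactly two zeros $s_-<s_+$, with $s_+\in I$. Moreover, $F''>0$ on $I\setminus[s_-,s_+]$. The function $f(s):=F(s)+s^2/2$ satisfies $f''>0$ on $I$ and $f'(a_+)=+\infty$. Either $f'(a_-)=-\infty$, or $s_-=a_-$ (the *vacuum case*).

**(A4)** One of the following holds.

- **(B)** $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain and $I$ is bounded. The mobility $b\in C(\bar I)$ is positive in $I$ and vanishes at $a_\pm$. Furthermore, $\sqrt b\,f''\in L^1(I)$ and $\sqrt b\,f'\in L^\infty(I)$.
- **(KS)** $\Omega=\mathbb R^d$, $L=\infty$, $I=(0,\infty)$, $b(s)=s$ and $f(s)=\frac{s^q}{q-1}+\frac{q-2}{2(q-1)}s_+s$, where $q>2$ and $s_+=2^{-1/(q-2)}$.

**(A5)** Where stated, we assume *complete wetting*: (B) holds, $d\ge2$ and $a_-<s_-<s_+\le0$.

**Remark 2.1.** Case (KS) is equation (1.2). It satisfies (A3) with $s_-=0$, and the Bessel kernel satisfies (A2). Case (B) includes
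$$F'(s)=\tau\operatorname{artanh}(s+c)-(s+c),\qquad b(s)=1-(s+c)^2,$$
for every temperature $\tau\in(0,1)$ and wall composition $c$. Assumption (A5) says that the container attracts at least as strongly as the phase $s_+$ itself (cf. [6]). Without convexity of $f$, interfaces can be pinned [2].

**Preliminaries.**

**(P1)** We have $\gamma=0$ on $[s_-,s_+]$ and $\gamma=F'$ elsewhere, with infinite values allowed at $a_\pm$. For $\lambda>0$, let $S(\lambda)>s_+$ solve $F'(S(\lambda))=\lambda$. We set
$$\mathcal C=\{g\in C^1(\mathbb R): g(0)=0,\ g'\in C_c(\mathbb R\setminus\{0\})\},\qquad \mathcal C_+=\{g\in\mathcal C: g=0\text{ on }(-\infty,0]\}.$$
These functions are extended continuously to $\pm\infty$.

**(P2)** Let $B(s)=\int_{a_-}^sbf''$ and $H(s)=\int_{a_-}^s\sqrt b\,f''$. With $u_\varepsilon:\Omega\to\bar I$ we associate
$$
\begin{gathered}
\phi_\varepsilon=J_\varepsilon*u_\varepsilon,\qquad \mu_\varepsilon=f'(u_\varepsilon)-\phi_\varepsilon,\qquad e_\varepsilon=f(u_\varepsilon)-\tfrac12u_\varepsilon\phi_\varepsilon,\\
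j_\varepsilon=-\nabla B(u_\varepsilon)+b(u_\varepsilon)\nabla\phi_\varepsilon,\qquad w_\varepsilon=\nabla H(u_\varepsilon)-\sqrt{b(u_\varepsilon)}\nabla\phi_\varepsilon .
\end{gathered}
$$
Thus $w_\varepsilon$ represents $\sqrt{b(u_\varepsilon)}\nabla\mu_\varepsilon$, and $j_\varepsilon=-\sqrt{b(u_\varepsilon)}\,w_\varepsilon$. Boundary values of $u_\varepsilon$ and $\mu_\varepsilon$ are defined through the trace of $B(u_\varepsilon)$.

**(P3)** A *weak solution* of (1.1) consists of functions
$$u_\varepsilon\in L^\infty(0,T;L^1\cap L^\infty(\Omega))\cap H^1(0,T;H^1(\Omega)'),\qquad v_\varepsilon\in L^2(0,T;H^1(\Gamma))\cap H^1(0,T;H^1(\Gamma)').$$
We require that $u_\varepsilon\in\bar I$, $j_\varepsilon\in L^2(Q_T)$ and $r_\varepsilon=(\beta\theta_\varepsilon-\mu_\varepsilon)/L\in L^2(\Sigma_T)$, where $\theta_\varepsilon=G'(v_\varepsilon)$. We also require that
$$
\langle\partial_tu_\varepsilon,\zeta\rangle=\int_\Omega j_\varepsilon\cdot\nabla\zeta+\int_\Gamma r_\varepsilon\zeta,\qquad
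\langle\partial_tv_\varepsilon,\eta\rangle=-\int_\Gamma\big(\nabla_\Gamma\theta_\varepsilon\cdot\nabla_\Gamma\eta+\beta r_\varepsilon\eta\big) \tag{2.1}
$$
for a.e. $t$ and all $\zeta\in H^1(\Omega)$, $\eta\in H^1(\Gamma)$.

Weak solutions of (1.3) are defined in the same way, with $j=-\nabla A(u)$ and with $\gamma(u)$ in place of $\mu$. The boundary value of $\gamma(u)$ is defined through the trace of $A(u)$.

For existence in the model cases with $L=\infty$, see [3, 10]. The case $L<\infty$ is discussed in Remark 6.1. Our results apply to every weak solution.

**(P4)** Initial data are *well prepared* if $u_0\in L^\infty(\Omega)$ and
$$u_\varepsilon(0)\rightharpoonup u_0\text{ in }L^1(\Omega),\qquad v_\varepsilon(0)\rightharpoonup v_0\text{ in }L^2(\Gamma),\qquad E_\varepsilon(u_\varepsilon(0),v_\varepsilon(0))\to E_0(u_0,v_0).$$
If $u_0$ takes no values in $(s_-,s_+)$, the fixed datum $(u_0,v_0)$ is well prepared. In general, one replaces such values by oscillations between $s_-$ and $s_+$ on a scale that tends to zero more slowly than $\varepsilon$.

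**(P5)** On $\mathbb R^d$ we have
$$
e_\varepsilon1_\Omega=F(u_\varepsilon)1_\Omega+\frac14\int J_\varepsilon(\cdot-y)|u_\varepsilon-u_\varepsilon(y)|^2dy+\frac14\big(u_\varepsilon^2-J_\varepsilon*u_\varepsilon^2\big).
$$
For sequences bounded in $L^2$, the last term has integral zero and tends to zero in distributions. Hence $\int_\Omega e_\varepsilon$ is the bulk part of $E_\varepsilon$, and any distributional limit $e$ of $e_\varepsilon$ satisfies $\int_\Omega e\le\liminf\int_\Omega e_\varepsilon$.

Suppose that $u_\varepsilon$ is uniformly bounded and generates a Young measure $(\nu_x)$ with barycentre $u$. Then the *excess* $\xi:=e-F^{**}(u)$ satisfies
$$
\xi(x)\ge\int F\,d\nu_x-F^{**}(u(x))\ge0. \tag{2.2}
$$
Where $\xi=0$, the measure $\nu_x$ is a Dirac mass if $u(x)\notin(s_-,s_+)$, and is supported on $\{s_-,s_+\}$ otherwise. The same holds in space-time. Our central object is
$$
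m:=\gamma(u)\ \text{ on }\{\xi=0\},\qquad m:=0\ \text{ on }\{\xi>0\}. \tag{2.3}
$$

**Lemma 2.1 (Energy identities).** *Assume (A1)–(A4). Every weak solution satisfies $w_\varepsilon\in L^2(Q_T)$ and, for a.e. $t$,*
$$
E_\varepsilon(u_\varepsilon(t),v_\varepsilon(t))+\int_{Q_t}|w_\varepsilon|^2+\int_{\Sigma_t}\big(|\nabla_\Gamma\theta_\varepsilon|^2+Lr_\varepsilon^2\big)=E_\varepsilon(u_\varepsilon(0),v_\varepsilon(0)). \tag{2.4}
$$
*Moreover, for $\zeta\in C_c^\infty(\mathbb R^d\times(0,T))$,*
$$
\int_{Q_T}\big(\zeta|w_\varepsilon|^2-e_\varepsilon\partial_t\zeta\big)=\int_{Q_T}j_\varepsilon\cdot X_\varepsilon+\int_{\Sigma_T}r_\varepsilon\Big(\zeta\mu_\varepsilon+\tfrac12\zeta\phi_\varepsilon-\tfrac12J_\varepsilon*(\zeta u_\varepsilon)\Big), \tag{2.5}
$$
*where*
$$X_\varepsilon=\big(f'(u_\varepsilon)-\tfrac12\phi_\varepsilon\big)\nabla\zeta-\tfrac12\big[\nabla J_\varepsilon*(\zeta u_\varepsilon)-\zeta\,\nabla J_\varepsilon*u_\varepsilon\big].$$

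Products with $j_\varepsilon$ or $\sqrt{b(u_\varepsilon)}$ are understood to vanish where $b(u_\varepsilon)=0$. We prove this lemma in Section 6.

## 3 States with bounded dissipation

Throughout this section, (A2)–(A4) are assumed.

### 3.1 Rigidity of stable phases

Let $D$ be $\mathbb R^d$ or a Lipschitz epigraph. A bounded function $U:D\to\bar I$, extended by zero, is an *equilibrium* if
$$\nabla H(U)=\sqrt{b(U)}\,\nabla\Phi\quad\text{in }D,\qquad\text{where }\Phi=J*U .$$
Since $\Phi$ is Lipschitz, $U$ is continuous in $D$. The function $M=f'(U)-\Phi$ is continuous with values in $[-\infty,\infty]$, and it is locally constant on $\{U\in I\}$. In the vacuum case it may take different values on different droplets.

**Lemma 3.1.** *For every $\delta>0$ there is $R\ge1$ such that every equilibrium has the following properties.*

*(a) If $D=\mathbb R^d$, if $\Phi\ge s_+-\delta$ on a closed ball of radius $R$, and if $M\ge\delta$ at one point of that ball, then $U$ is a constant larger than $s_+$.*

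*(b) If (A5) holds, $D$ is an epigraph and $M\ge\delta$ at one point, then $U\ge s_+$ on $\mathbb R^d$.*

The proof slides a variational subsolution, a classical device for local elliptic equations [5, 7].

**Proof.** *Step 1: A subsolution.* Minimise
$$\int\Big(F(V)-\frac\delta2(V-s_-)\Big)dx+\frac14\iint J(x-y)|V(x)-V(y)|^2\,dx\,dy$$
over all $V$ with $s_-\le V\le s_+$ and $V=s_-$ outside $B_R(0)$. A minimiser exists because $f$ is convex and convolution with $J$ is compact on $L^2(B_R)$. Downward variations give
$$f'(V)\le J*V+\delta/2\quad\text{a.e. on }\{V>s_-\}. \tag{3.1}$$

The competitor equal to $s_+$ on $B_R$ has energy at most $-\frac\delta2(s_+-s_-)|B_R|+CR^{d-1}$. Hence $\langle s_+-V\rangle_{B_R}\le C/(\delta R)$. Fix $R$ so large that $\operatorname{ess\,sup}V>\max\{s_-,s_+-\delta\}$.

Let $Z$ be the essential support of $V-s_-$. It is compact, and by continuity $J*V+\delta/2\ge f'(s_-)$ on $Z$.

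*Step 2: The starting position in (a).* Let the ball be $\bar B_R(0)$, let $x_0$ be the given point, and put $\lambda=M(x_0)\in[\delta,\infty]$. Since $f'(s_+)=s_+$, we have $U(x_0)\ge s_+$.

Let $O$ be the component of $\{U>a_-\}$ containing $x_0$. On $O$, the function $M$ is continuous, larger than $-\infty$, and locally constant where finite. Thus
$$f'(U)=\lambda+\Phi\quad\text{on }\bar O. \tag{3.2}$$
A point of $\bar O$ at which $U>a_-$ belongs to $O$. By (3.2), $U\ge s_+$ on $\bar O\cap\bar B_R$. Connectedness gives $\bar B_R\subset O$.

We also have $U\ge s_-$ everywhere. This is trivial in the vacuum case. Otherwise $f'(a_-)=-\infty$, so (3.2) forces $O=\mathbb R^d$. Taking the infimum in (3.2) gives $F'(\inf U)\ge\delta$, and hence $\inf U>s_-$.

*Step 3: Sliding.* Write $V_y=V(\cdot-y)$ and
$$Y=\{y\in\mathbb R^d: Z+y\subset O\text{ and }V_y\le U\text{ a.e.}\}.$$
By Step 2, $0\in Y$.

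If $y\in\bar Y$, then $V_y\le U$ and $Z+y\subset\bar O$. On $Z+y$ we get $f'(U)\ge\delta+J*V_y>f'(s_-)$, so $Z+y\subset O$. Thus $Y$ is closed.

If $y\in Y$ and $y'$ is close to $y$, then $Z+y'\subset O$. By (3.1) and the uniform continuity of $J*V$,
$$f'(U)\ge\delta+J*V_y\ge\delta/2+J*V_{y'}\ge f'(V_{y'})\quad\text{a.e. on }\{V_{y'}>s_-\}.$$
Thus $Y$ is open, and so $Y=\mathbb R^d$.

It follows that $O=\mathbb R^d$ and $U\ge s_+-\delta$. By (3.2), $U\ge s_+$. Finally, (3.2) gives $F'(\sup U)\le\lambda\le F'(\inf U)$. Since $F'$ is strictly increasing above $s_+$, assertion (a) follows.

*Step 4: Proof of (b).* Under (A5), $M$ is finite exactly where $U\in I$, so it is constant in $D$. Outside $D$ we have $U=0\ge s_+$. The infimum argument of Step 2 again gives $U\ge s_-$.

The set $\{y:V_y\le U\text{ a.e.}\}$ is closed. It is nonempty because $\mathbb R^d\setminus D$ contains a ball of radius $R$. It is open by the last display, applied in $D$. Hence $U\ge s_+-\delta$, and then $f'(U)\ge\delta+\Phi\ge f'(s_+)$ in $D$. ∎

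### 3.2 The chemical potential of the stable phases

**Proposition 3.2.** *Suppose that $|u_\varepsilon|\le K$, $\|w_\varepsilon\|_2\le C$, and $(u_\varepsilon,e_\varepsilon)\to(u,e)$ weakly-\* in $L^\infty(\Omega)$ as $\varepsilon\to0$. Define $\xi$ and $m$ as in (P5).*

*(i) For every $\delta>0$ there is $c_\delta>0$, depending only on $\delta,K,F,J$, such that*
$$\xi\ge c_\delta\quad\text{and}\quad\operatorname{dist}(u,\partial I)\ge c_\delta\qquad\text{a.e. on }\{\xi>0,\ |\gamma(u)|\ge\delta\}.$$

*(ii) For every $g\in\mathcal C$, we have $g'(m)\,b(u)^{-1/2}w_\varepsilon\rightharpoonup\nabla g(m)$ in $L^2(\Omega)$.*

*(iii) If (A5) holds and $g\in\mathcal C_+$, then $g(\mu_\varepsilon)\to g(m)$ in $L^2(\Gamma)$.*

**Proof.** We treat positive values of $\gamma(u)$ and $g\in\mathcal C_+$. Negative values do not occur in the vacuum case, and are otherwise handled by the reflection $u\mapsto-u$. It suffices to argue along subsequences. In case (B) we take $K\ge a_+$.

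We work in a domain $\Omega'\Subset\Omega$, or in $\Omega'=\Omega$ under (A5). Fix $\delta>0$ and take $R$ from Lemma 3.1. Define
$$\chi_\varepsilon(x)=\Xi\Big(\min_{\bar B_{R\varepsilon}(x)}\phi_\varepsilon\Big),$$
where $\Xi=0$ below $s_+-\delta$, $\Xi=1$ above $s_+-\delta/2$, and $\Xi$ is affine in between. Then $|\nabla\chi_\varepsilon|\le C/\varepsilon$.

Let $g$ be Lipschitz, with $g'$ supported in a compact subset of $[\delta,\infty)$. On the open set $\Omega\cap\{\phi_\varepsilon>s_+-\delta\}$, the condition $\mu_\varepsilon\in\operatorname{supp}g'$ confines $u_\varepsilon$ to a compact subset of $I$. On this set,
$$\nabla g(\mu_\varepsilon)=g'(\mu_\varepsilon)\,b(u_\varepsilon)^{-1/2}w_\varepsilon,\qquad|\nabla g(\mu_\varepsilon)|\le C|w_\varepsilon|. \tag{3.3}$$
Under (A5), this holds in all of $\Omega$.

*Step 1: Blow-up.* Call $x\in\overline{\Omega'}$ *good* if
$$\varepsilon^{2-d}\int_\Omega \exp(-|x-y|/\varepsilon)\,|w_\varepsilon(y)|^2dy\le\sqrt\varepsilon .$$
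By Fubini's theorem and Chebyshev's inequality, the other points have volume at most $C\varepsilon^{3/2}$. Under (A5), those on $\Gamma$ have area at most $C\varepsilon^{1/2}$.

Let $x_\varepsilon$ be good points and put $U_\varepsilon=u_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$. Along a subsequence, the rescaled domains converge to $\mathbb R^d$ or to a Lipschitz epigraph. The functions $J*U_\varepsilon$ are uniformly Lipschitz, and locally in $L^2$ on the rescaled domains,
$$\nabla H(U_\varepsilon)-\sqrt{b(U_\varepsilon)}\,\nabla J*U_\varepsilon\to0.$$
By Rellich's theorem, a subsequence of $U_\varepsilon$ converges a.e. to an equilibrium $U$. The rescaled $\phi_\varepsilon$ converge to $\Phi$ locally uniformly, and the rescaled $\mu_\varepsilon$ converge to $M$ a.e.

*Step 2: The transition set is small.* We claim that
$$|\Omega'\cap\{0<\chi_\varepsilon<1,\ \mu_\varepsilon>2\delta\}|\le C\varepsilon^{3/2}, \tag{3.4}$$
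and, under (A5), that
$$\mathcal H^{d-1}(\Gamma\cap\{\chi_\varepsilon<1,\ \mu_\varepsilon>2\delta\})\le C\varepsilon^{1/2}. \tag{3.5}$$

Consider good points $x$ such that $\chi_\varepsilon(x)<1$ and either $\chi_\varepsilon(x)>0$ or $x\in\Gamma$. For small $\varepsilon$, every such point has the property that $\mu_\varepsilon\le\delta$ on at least half of $\Omega\cap B_\varepsilon(x)$. Otherwise Step 1 would produce an equilibrium to which Lemma 3.1 applies. That lemma gives $\Phi\ge s_+$, whereas $\chi_\varepsilon(x_\varepsilon)<1$ gives $\min_{\bar B_R}\Phi\le s_+-\delta/2$.

Put $\tilde g=\min\{(\mu_\varepsilon-\delta)^+,\delta\}$. At these points, (3.3) and the Poincaré and trace inequalities yield
$$\int_{\Omega\cap B_\varepsilon(x)}\tilde g^2+\varepsilon\int_{\Gamma\cap B_\varepsilon(x)}\tilde g^2\le C\varepsilon^2\int_{\Omega\cap B_{C\varepsilon}(x)}|w_\varepsilon|^2 .$$
If $\Omega'\Subset\Omega$, we use (3.3) only on $B_\varepsilon(x)$, where it applies because $\chi_\varepsilon(x)>0$. Now sum over a maximal $\varepsilon$-separated family of such points and add the measure of the points that are not good. This proves (3.4) and (3.5).

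*Step 3: Compactness.* Let $g\in\mathcal C_+$ vanish on $(-\infty,2\delta]$. By (3.3) and (3.4),
$$\nabla\big(\chi_\varepsilon g(\mu_\varepsilon)\big)=\chi_\varepsilon g'(\mu_\varepsilon)\,b(u_\varepsilon)^{-1/2}w_\varepsilon+O(\sqrt\varepsilon)\quad\text{in }L^1(\Omega'). \tag{3.6}$$
Hence $\chi_\varepsilon g(\mu_\varepsilon)$ is relatively compact in $L^1_{\rm loc}$. Using (3.4) and countably many $g$, we may assume that
$$z_\varepsilon:=(\mu_\varepsilon-2\delta)^+1_{\{\chi_\varepsilon=1\}}\to z\in[0,\infty]\quad\text{a.e. in }\Omega .$$

By Lemma 3.1(a), an equilibrium in $\mathbb R^d$ obtained in Step 1 is either constant, or else the rescaled $z_\varepsilon$ tend to zero a.e. In both cases the mean of $\min\{z_\varepsilon,1\}|u_\varepsilon-\phi_\varepsilon|$ over $B_\varepsilon(x_\varepsilon)$ tends to zero. This holds for every sequence of good points in a compact subset of $\Omega$, so
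$$\min\{z_\varepsilon,1\}\,|u_\varepsilon-\phi_\varepsilon|\to0\quad\text{in }L^1_{\rm loc}(\Omega).$$

Along a subsequence, a.e. on $\{z>0\}$ we therefore have $u_\varepsilon\ge s_+$ eventually, and
$$F'(u_\varepsilon)=\mu_\varepsilon-(u_\varepsilon-\phi_\varepsilon)\to z+2\delta.$$
Since $e_\varepsilon=F(u_\varepsilon)+\frac12u_\varepsilon(u_\varepsilon-\phi_\varepsilon)$, it follows that
$$u_\varepsilon\to u,\qquad\xi=0,\qquad m=z+2\delta\qquad\text{a.e. on }\{z>0\}. \tag{3.7}$$

*Step 4: The energy gap.* Since $J\in L^1\cap W^{1,1}$ and $|u_\varepsilon|\le K$, there are $\eta,R'>0$ with the following property. If $c\in\bar I$, $S(3\delta)\le c\le K$ and
$$|u_\varepsilon(x)-c|+\langle|u_\varepsilon-c|\rangle_{B_{R'\varepsilon}(x)}\le\eta,$$
then $|\phi_\varepsilon-c|\le\delta/4$ on $\bar B_{R\varepsilon}(x)$. After decreasing $\eta$, this implies $\chi_\varepsilon(x)=1$ and $\mu_\varepsilon(x)\ge5\delta/2$. Thus $z_\varepsilon(x)\ge\delta/2$.

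Let $(\nu_x)$ be the Young measure of $u_\varepsilon$. Passing to weak limits, first for countably many $c$, we find that a.e. on $\{z=0\}$,
$$2\int|s-c|\,d\nu_x(s)\ge\eta\quad\text{for all such }c .$$
In case (B), the choice $c=a_+$ gives $u\le a_+-\eta/2$.

If $\gamma(u(x))\ge3\delta$, choose $c=u(x)$. Then $\nu_x$ belongs to a weakly compact set of probability measures that contains no Dirac mass and whose barycentres are at least $S(3\delta)$. The middle expression in (2.2) is continuous and positive on this set. Together with (3.7), this proves (i), since $\delta$ is arbitrary.

*Step 5: Identification.* Step 4 also shows that $m<3\delta$ on $\{z=0\}$. Given $g\in\mathcal C_+$, choose $\delta$ such that $g=0$ on $(-\infty,3\delta]$. By (3.4) and (3.7),
$$\chi_\varepsilon g(\mu_\varepsilon)\to g(m),\qquad\chi_\varepsilon g'(\mu_\varepsilon)\,b(u_\varepsilon)^{-1/2}\to g'(m)\,b(u)^{-1/2},$$
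boundedly and locally in measure. Now (3.6) gives (ii).

Under (A5), the gradients in (3.6) are equi-integrable in $\Omega$. For small $\rho$ we have
$$\|y\|_{L^1(\Gamma)}\le C\|\nabla y\|_{L^1(\{\operatorname{dist}(\cdot,\Gamma)<\rho\})}+C\rho^{-1}\|y\|_1.$$
Hence the traces of $\chi_\varepsilon g(\mu_\varepsilon)$ converge in $L^1(\Gamma)$. They are bounded, so (3.5) gives (iii). ∎

## 4 Asymptotic limits

Until the end of Section 4.3 we assume (A1)–(A4), and also (A5) if $L<\infty$. Let $(u_\varepsilon,v_\varepsilon)$ be weak solutions with well-prepared data.

**Uniform estimates.** By (2.4), $w_\varepsilon$, $\nabla_\Gamma\theta_\varepsilon$ and $r_\varepsilon$ are bounded in $L^2$, and $v_\varepsilon$ is bounded in $L^\infty(0,T;L^2(\Gamma))$.

In case (KS), mass is conserved and $u_\varepsilon$ is bounded in $L^\infty(0,T;L^1\cap L^q)$. Consequently $j_\varepsilon$ is bounded in $L^2(0,T;L^1\cap L^{4/3})$. Testing (2.1) with cut-offs shows that the functions $u_\varepsilon(t)$ are tight, uniformly in $t$ and $\varepsilon$.

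By the Arzelà–Ascoli and Aubin–Lions theorems, along a subsequence,
$$
\begin{aligned}
&(u_\varepsilon(t),v_\varepsilon(t))\rightharpoonup(u(t),v(t))&&\text{in }L^2(\Omega)\times L^2(\Gamma),\text{ uniformly in }t,\\
&w_\varepsilon\rightharpoonup w,\quad j_\varepsilon\rightharpoonup j&&\text{in }L^2(Q_T)\text{ and }L^{4/3}(Q_T),\text{ respectively},\\
&\theta_\varepsilon\to\theta=G'(v)&&\text{in }L^2(\Sigma_T)\text{ and weakly in }L^2(0,T;H^1(\Gamma)),\\
&r_\varepsilon\rightharpoonup r,\quad\mu_\varepsilon\rightharpoonup\mu_\Gamma=\beta\theta-Lr&&\text{in }L^2(\Sigma_T).
\end{aligned}\tag{4.1}
$$
The limits satisfy (2.1) with data $(u_0,v_0)$.

We call a subsequence *admissible at time $t$* if $\|w_\varepsilon(t)\|_2$ is bounded along it. By Fatou's lemma, one exists for a.e. $t$. We will use the following observation.

**(S)** *If $\ell_\varepsilon$ is bounded in $L^2(0,T)$ and, for a.e. $t$, $\ell_\varepsilon(t)\to0$ along every admissible subsequence, then $\ell_\varepsilon\to0$ in $L^1(0,T)$.*

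Indeed, $\ell_\varepsilon1_{\{\|w_\varepsilon\|_2\le k\}}\to0$ a.e., while $|\{\|w_\varepsilon\|_2>k\}|\le C/k^2$.

The next lemma, proved in Section 5, reduces case (KS) to bounded functions.

**Lemma 4.1.** *In case (KS), $j\in L^2(Q_T)$, and there is $K$ such that $(u_\varepsilon-K)^+\to0$ in $L^1\cap L^{2q-1}(Q_T)$.*

*Let $\hat w_\varepsilon$ and $\hat e_\varepsilon$ be associated with $\hat u_\varepsilon=\min\{u_\varepsilon,K\}$. For a.e. $t$, along every admissible subsequence, $\hat w_\varepsilon$ is bounded in $L^2$, and $\hat u_\varepsilon-u_\varepsilon$ and $\hat e_\varepsilon-e_\varepsilon$ tend to zero in $L^1$. Moreover, $\hat w_\varepsilon-w_\varepsilon\rightharpoonup0$ on every set on which $\hat u_\varepsilon$ converges locally in measure.*

**Lemma 4.2.** *Along a further subsequence, $e_\varepsilon(t)\to e(t)$ in distributions for a.e. $t$, with $e\in L^\infty(0,T;L^1\cap L^\infty)$. The corresponding functions $\xi$ and $m$ have the following properties.*

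*(a) The conclusion of Proposition 3.2(i) holds a.e. in $Q_T$.*

*(b) We have $j=-\sqrt{b(u)}\,w$ on $\{m\ne0\}$. For $g\in\mathcal C$,*
$$g(m)\in L^2(0,T;H^1(\Omega)),\qquad\nabla g(m)=g'(m)\,b(u)^{-1/2}w .$$

*(c) If $L<\infty$ and $g\in\mathcal C_+$, then $g(m)=g(\mu_\Gamma)$ on $\Sigma_T$.*

*(d) For $0\le\zeta\in C_c^\infty(\mathbb R^d\times(0,T))$, with $C$ independent of $\zeta$,*
$$-\int_{Q_T}e\,\partial_t\zeta\le C\|\nabla\zeta\|_{L^2(Q_T)}+C\int_{\Sigma_T}\theta^2\zeta .$$

**Proof.** We first show that
$$\limsup_{\varepsilon\to0}\big\|\sqrt{b(u_\varepsilon)}X_\varepsilon\big\|_{L^2(Q_T)}\le C\|\nabla\zeta\|_{L^2(Q_T)} . \tag{4.2}$$
Suppose that $|u_\varepsilon|\le K$. Then $\sqrt{b(u_\varepsilon)}f'(u_\varepsilon)$ is bounded, and the bracket in $X_\varepsilon$ has norm at most
$$K\int|\nabla J(z)|\,\varepsilon^{-1}\|\zeta(\cdot-\varepsilon z)-\zeta\|_{L^2(Q_T)}\,dz.$$
So (4.2) follows from (A2).

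In case (KS), both $\phi_\varepsilon\nabla\zeta$ and the bracket are linear in $u_\varepsilon$, and the corresponding operators are uniformly bounded on $L^3$. By Lemma 4.1 and Hölder's inequality, replacing $u_\varepsilon$ by $\hat u_\varepsilon$ changes $\sqrt{u_\varepsilon}X_\varepsilon$ by $o(1)$ in $L^2(Q_T)$. Thus (4.2) holds here too.

By (2.5), the function $t\mapsto\int\zeta e_\varepsilon(t)$ is bounded in $W^{1,1}_{\rm loc}(0,T)$ for each $\zeta\in C_c^\infty(\Omega)$. A diagonal argument gives the limit $e(t)$. It is bounded, by Lemma 4.1 in case (KS).

In (2.5), we have $r_\varepsilon\mu_\varepsilon\le\beta^2\theta_\varepsilon^2/(4L)$, and $\zeta\phi_\varepsilon-J_\varepsilon*(\zeta u_\varepsilon)=O(\varepsilon)$ on $\Sigma_T$. With (4.2), this proves (d).

For a.e. $t$, Proposition 3.2 applies along every admissible subsequence, to $\hat u_\varepsilon$ in case (KS). By Lemma 4.1 and (P5), its assertion (ii) holds with $w_\varepsilon$ in either case. This gives (a) and
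$$\|\nabla g(m(t))\|_2\le C\liminf\|w_\varepsilon(t)\|_2.$$
The sets $\{m(t)\ne0\}$ have uniformly bounded measure, so $g(m)\in L^2(0,T;H^1)$ by Fatou's lemma. To identify the gradient, apply (S) to
$$\ell_\varepsilon=\int_\Omega Y\cdot\big(g'(m)b(u)^{-1/2}w_\varepsilon-\nabla g(m)\big),\qquad Y\in C_c^\infty(Q_T;\mathbb R^d).$$
The formula for $j$ follows because $u_\varepsilon\to u$ locally in measure on $\{m\ne0\}$, by (P5). This proves (b).

Finally, Proposition 3.2(iii) and (S) give $g(\mu_\varepsilon)\to g(m)$ in $L^1(\Sigma_T)$ for all $g\in\mathcal C_+$. Since $\mu_\varepsilon$ is bounded in $L^2(\Sigma_T)$, it follows that $\mu_\varepsilon^+$ converges in measure to some $\pi\ge0$. On $\{\pi>0\}$ we have $\mu_\Gamma=\pi$, and on $\{\pi=0\}$ we have $\mu_\Gamma\le0$. Hence $\pi=\mu_\Gamma^+$, which proves (c). ∎

### 4.1 A one-sided chain rule

**Proposition 4.3.** *For a.e. $t\in(0,T)$,*
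$$
\int_{\{u_0>s_+\}}F(u_0)\le\int_{\{m(t)>0\}}F(u(t))+\int_{Q_t\cap\{0<m<\infty\}}|w|^2-\int_{\Sigma_t}r\mu_\Gamma^+ . \tag{4.3}
$$
*If $L=\infty$, the analogous inequality holds with the sets $\{u_0<s_-\}$, $\{m(t)<0\}$ and $\{-\infty<m<0\}$.*

**Proof.** The second assertion follows by reflection, and is trivial in the vacuum case. We write $u^h=u(\cdot,\cdot+h)$, and similarly for other functions.

*Step 1: Small test functions.* Let $\psi_h$ be uniformly bounded, with $\|\psi_h\|_{L^2(0,T-h;H^1)}\to0$ as $h\searrow0$. Then (2.1) gives
$$\int_{Q_{T-h}}\psi_h\,(u^h-u)=o(h). \tag{4.4}$$

Suppose also that $\psi_h\ge0$, and extend it by zero in time. By approximation, we may use $\zeta(t)=\int_{t-h}^t\psi_h$ in Lemma 4.2(d). The functions $\zeta/h$ are bounded and tend to zero in $L^2(0,T;H^1)$. Their traces are therefore bounded and tend to zero in measure. Hence
$$\int_{Q_{T-h}}\psi_h\,(e^h-e)\le o(h). \tag{4.5}$$

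*Step 2: Stable phases rarely acquire excess.* Fix $\delta>0$. We claim that
$$|N_h|=o(h),\qquad\text{where }N_h:=\{m\ge\delta,\ \xi^h>0,\ \gamma(u^h)\ge\delta\}\subset Q_{T-h}. \tag{4.6}$$

By Lemma 4.2(a) and the boundedness of $u$, there is $\Lambda>\delta$ such that $\gamma(u)\le\Lambda$ on $\{\xi>0\}$. Choose $g_1,g_2,g_3\in\mathcal C_+$ as follows:

- $g_1\ge0$ has compact support and equals $1$ on $[\delta,\Lambda+1]$;
- $g_2(\lambda)=\lambda$ on $\operatorname{supp}g_1$;
- $g_3$ is nondecreasing, equals $0$ on $(-\infty,\Lambda]$, and equals $1$ on $[\Lambda+1,\infty)$.

Put $\psi_h=(g_1(m)-g_1(m^h))^+$. By Lemma 4.2(b), continuity of translations and dominated convergence, Step 1 applies to $\psi_h$ and to $\psi_hg_2(m)$.

Where $\psi_h>0$, we have $e=F^{**}(u)$ and $g_2(m)=\gamma(u)$. There, convexity of $F^{**}$ gives
$$\xi^h\le e^h-e-g_2(m)(u^h-u).$$
By (4.4) and (4.5), $\int\psi_h\xi^h=o(h)$. On $N_h\cap\{m\le\Lambda+1\}$ we have $\psi_h=1$ and $\xi^h\ge c_\delta$. This part of $N_h$ therefore has measure $o(h)$.

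By the choice of $\Lambda$, the function $g_3(m)=g_3(\gamma(u))$ is a nondecreasing function of $u$. Thus
$$\big(g_3(m)-g_3(m^h)\big)(u-u^h)\ge0,$$
and the integral of this product is $o(h)$ by (4.4). On the rest of $N_h$, the product is at least $S(\Lambda+1)-S(\Lambda)>0$. This proves (4.6).

*Step 3: The differential inequality.* Let $g\in\mathcal C_+$ satisfy $0\le g'\le1$ and vanish on $(-\infty,\delta]$. Define
$$\Psi(s)=\int_{s_+}^sg(\gamma(\sigma))\,d\sigma,\qquad P=\Psi(u)1_{\{\xi=0\}}.$$
The function $\Psi$ is convex and nonnegative. We have
$$P^h-P\ge g(m)(u^h-u)-C1_{N_h}.$$
Indeed, if $m<\delta$, then $P=g(m)=0$. If $m\ge\delta$ and the point is not in $N_h$, then $P=\Psi(u)$, $g(m)=\Psi'(u)$ and $P^h=\Psi(u^h)$, so convexity applies. On $N_h$, all terms are bounded.

Integrate against a nonnegative test function of time, divide by $h$, and use (4.6). By (2.1) and Lemma 4.2(b),(c), we obtain, in distributions on $(0,T)$,
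$$\frac d{dt}\int_\Omega P\ge\langle\partial_tu,g(m)\rangle=-\int_\Omega g'(m)|w|^2+\int_\Gamma r\,g(\mu_\Gamma). \tag{4.7}$$

*Step 4: The initial time.* By (P4), (P5) and (2.4),
$$0\le\int_\Omega\xi(s)\le E_0(u_0,v_0)-E_0(u(s),v(s))\quad\text{for a.e. }s.$$
The pair $(u,v)$ is weakly continuous and $E_0$ is weakly lower semicontinuous. Hence $\int\xi(s)\to0$ as $s\to0$ outside a null set.

Lemma 4.2(a) gives $0\le\Psi(u)-P\le C\xi$. By convexity of $\Psi$, it follows that
$$\operatorname*{ess\,lim\,inf}_{s\to0}\int_\Omega P(s)\ge\int_\Omega\Psi(u_0).$$
Now integrate (4.7) from $s$ to $t$ and let $s\to0$. Finally, let $g(\lambda)\nearrow\lambda^+$ along a sequence. Monotone and dominated convergence give (4.3). ∎

### 4.2 Convergence for $L=\infty$

**Theorem 4.4 (The Stefan limit).** *Assume (A1)–(A4) with $L=\infty$, in any dimension $d\ge1$. Let $u_\varepsilon$ be weak solutions of (1.1) with well-prepared data. Then the Stefan problem*
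$$\partial_tu=\Delta A(u),\qquad\partial_{\mathbf n}A(u)=0\text{ on }\Gamma,\qquad u(0)=u_0$$
*has a unique weak solution $u$. As $\varepsilon\to0$:*

*(i) $u_\varepsilon(t)\rightharpoonup u(t)$ in $L^2(\Omega)$, uniformly for $t\in[0,T]$;*

*(ii) $E_\varepsilon(u_\varepsilon)\to E_0(u)$ in $L^1(0,T)$;*

*(iii) $j_\varepsilon\to-\nabla A(u)$ strongly in $L^1_{\rm loc}(\bar\Omega\times[0,T))$;*

*(iv) locally in measure, $u_\varepsilon\to u$ on $\{u\notin(s_-,s_+)\}$, and $\operatorname{dist}(u_\varepsilon,\{s_-,s_+\})\to0$ on the rest of $Q_T$.*

**Proof.** *Step 1: The excess vanishes.* Let $\mathcal P=\{0<|m|<\infty\}$. Add the two inequalities of Proposition 4.3, and then use (P5), (2.4) and (P4). For a.e. $t$,
$$
\begin{aligned}
E_0(u_0)&\le E_0(u(t))+\int_{Q_t\cap\mathcal P}|w|^2\\
&\le\int_\Omega e(t)+\int_{Q_t}|w|^2\\
&\le\liminf E_\varepsilon(u_\varepsilon(t))+\liminf\int_{Q_t}|w_\varepsilon|^2\ \le\ E_0(u_0).
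\end{aligned}
$$
Equality holds throughout. Hence $\xi=0$, $m=\gamma(u)$, and $w=0$ outside $\mathcal P$. By (2.4), we also get $E_\varepsilon(u_\varepsilon(t))\to E_0(u(t))$ and $w_\varepsilon\to w$ strongly in $L^2(Q_t)$. This proves (ii), and (iv) follows from (P5).

*Step 2: The flux.* On $\mathcal P$, the functions $u_\varepsilon$ converge locally in measure. Outside $\mathcal P$, the functions $w_\varepsilon$ converge strongly to zero. Thus $j_\varepsilon\to j=-\sqrt{b(u)}\,w$ in $L^1_{\rm loc}$.

For $\vartheta\in C_c(\mathbb R\setminus\{0\})$, choose $g\in\mathcal C$ such that $g'(\gamma(s))=\vartheta(\gamma(s))b(s)$ for $s\in I$. Lemma 4.2(b) gives
$$\nabla g(\gamma(u))=-\vartheta(m)j.$$
As $0\le\vartheta\nearrow1_{\mathbb R\setminus\{0\}}$, we have $g(\gamma(u))\to A(u)$. So $\nabla A(u)=-j$. This proves (iii) and shows that $u$ is a weak solution.

*Step 3: Uniqueness.* For two solutions $u_1,u_2$, test the difference of their equations with $\int_t^T(A(u_1)-A(u_2))$. This yields
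$$\int_{Q_T}(u_1-u_2)\big(A(u_1)-A(u_2)\big)+\frac12\Big\|\nabla\int_0^T\big(A(u_1)-A(u_2)\big)\Big\|_2^2=0.$$
Hence $A(u_1)=A(u_2)$, and the equation gives $u_1=u_2$. All convergences therefore hold for the whole family. ∎

For (1.2), assertion (ii) supplies the energy convergence that is assumed in the conditional Stefan limit of [12].

### 4.3 Convergence for $0<L<\infty$

**Theorem 4.5 (The Stefan limit with transfer of material).** *Assume (A1)–(A5) with $0<L<\infty$. Let $(u_\varepsilon,v_\varepsilon)$ be weak solutions of (1.1) with well-prepared data such that $u_0\ge s_-$ and $v_0\ge0$.*

*Then every sequence $\varepsilon\to0$ has a subsequence along which (4.1) holds, where $(u,v)$ is a weak solution of (1.3) with data $(u_0,v_0)$. It satisfies $u\ge s_-$ and $v\ge0$. Moreover, $E_\varepsilon(u_\varepsilon,v_\varepsilon)\to E_0(u,v)$ in $L^1(0,T)$, and assertions (iii) and (iv) of Theorem 4.4 hold.*

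**Proof.** Testing the limit equation on the wall with $\theta^+$ gives
$$\int_\Gamma G(v_0)=\int_\Gamma G(v^+(t))+\int_{\Sigma_t}\big(|\nabla_\Gamma\theta^+|^2+\beta r\theta^+\big).$$
Add (4.3). Since $u_0\ge s_-$, we obtain
$$E_0(u_0,v_0)\le\int_{\{m(t)>0\}}F(u(t))+\int_\Gamma G(v^+(t))+\int_{Q_t\cap\{0<m<\infty\}}|w|^2+\int_{\Sigma_t}\big(|\nabla_\Gamma\theta^+|^2+r(\beta\theta^+-\mu_\Gamma^+)\big).$$
On the other hand, (2.4) and lower semicontinuity give
$$\int_\Omega e(t)+\int_\Gamma G(v(t))+\int_{Q_t}|w|^2+\int_{\Sigma_t}\big(|\nabla_\Gamma\theta|^2+Lr^2\big)\le E_0(u_0,v_0).$$

Each term in the second inequality dominates its counterpart in the first. For the reaction terms, this follows from $Lr=\beta\theta-\mu_\Gamma$:
$$Lr^2-r(\beta\theta^+-\mu_\Gamma^+)=\frac1L(\beta\theta-\mu_\Gamma)(\mu_\Gamma^--\beta\theta^-)\ge\frac1L(\mu_\Gamma^--\beta\theta^-)^2 .$$
So equality holds term by term, and also in the lower semicontinuity estimates. It follows that $\xi=0$, $u\ge s_-$, $v\ge0$ and $\mu_\Gamma\ge0$, and that $w=0$ outside $\{0<m<\infty\}$.

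The convergence assertions and the identity $j=-\nabla A(u)$ now follow as in Steps 1 and 2 of the preceding proof. For $g\in\mathcal C_+$, the function $g(\gamma(u))$ is a Lipschitz function of $A(u)$. Lemma 4.2(c) therefore identifies $\mu_\Gamma$ with the boundary value of $\gamma(u)$. Hence $Lr=\beta\theta-\gamma(u)$ on $\Sigma_T$. ∎

### 4.4 Metastability caused by the reaction

**Proposition 4.6.** *Assume (A1)–(A3) and (B), with $L<\infty$, $d\ge2$, $\Omega=\{1<|x|<2\}$, $J$ radial and $G(v)=v^2/2$. Suppose that $F(s)=s^2/2$ and $b(s)=1$ near $s=0$. Take the well-prepared data $u_\varepsilon(0)=0$ and $v_\varepsilon(0)=\eta$, where $\eta$ is a constant and either*

*(a) $s_-=0$ and $\eta>0$, or*

*(b) $s_+=0$ and $\eta<0$.*

*If $|\eta|$ is small, there are weak solutions of (1.1) whose limit does not solve (1.3).*

Thus neither the wetting condition nor the sign condition on $v_0$ can be omitted from Theorem 4.5.

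**Proof.** Consider the linear system with $b=1$, $\mu_\varepsilon=2u_\varepsilon-J_\varepsilon*u_\varepsilon$ and $\theta_\varepsilon=v_\varepsilon$. A Neumann series gives $\|u_\varepsilon\|_p\le\|\mu_\varepsilon\|_p$ for $p=2,\infty$.

The energy defines a norm for $(\mu_\varepsilon,\theta_\varepsilon)$ that is uniformly equivalent to the norm of $L^2(\Omega)\times L^2(\Gamma)$. In this Hilbert space, the system is the self-adjoint semigroup generated by the closed form
$$\|\nabla\mu\|_2^2+\|\nabla_\Gamma\theta\|_{L^2(\Gamma)}^2+L^{-1}\|\beta\theta-\mu\|_{L^2(\Gamma)}^2 .$$
Both the norm and the form decrease in time, so $\|\mu_\varepsilon(t)\|_{H^1}\le C|\eta|$. The solution is radial, and hence $\|u_\varepsilon\|_\infty\le\|\mu_\varepsilon\|_\infty\le C|\eta|$. For small $|\eta|$ it therefore solves (1.1).

Its limit satisfies $\partial_tu=\Delta u$, with $\partial_{\mathbf n}u=r=(\beta v-u)/L$ and $\partial_tv=\Delta_\Gamma v-\beta r$. Testing with negative or positive parts shows that $\eta u\ge0$. For small $|\eta|$, we thus have $u\in[s_-,s_+]$, and so $A(u)=\gamma(u)=0$.

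If $(u,v)$ solved (1.3), we would obtain $u\equiv0$, then $r\equiv0$, and then $v\equiv0$. This contradicts $v(0)=\eta$. ∎

## 5 High densities in the Keller–Segel model

In this section (KS) holds. We do not assume an $L^\infty$-bound that is uniform in $\varepsilon$. The following time-independent estimates take its place.

**Lemma 5.1.** *Let $p=2q-1+2q/d$. There is $K_0>s_+$ such that every nonnegative $u_\varepsilon\in L^1\cap L^\infty(\mathbb R^d)$ with $w_\varepsilon\in L^2$ satisfies*
$$\int_{\{u_\varepsilon>K_0\}}\big(|\nabla u_\varepsilon|^2+|\nabla\phi_\varepsilon|^2+\varepsilon^{-2}|u_\varepsilon-\phi_\varepsilon|^2\big)\le C\|w_\varepsilon\|_2^2, \tag{5.1}$$
$$\|u_\varepsilon\|_p^p\le C\big(1+\|w_\varepsilon\|_2^2\big). \tag{5.2}$$
*The constant in (5.2) also depends on bounds for $\|u_\varepsilon\|_1$ and $\|u_\varepsilon\|_q$.*

**Proof.** We omit the index $\varepsilon$, except on the kernel.

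*Step 1: A comparison function.* Choose $K_1\ge\max\{1,s_+\}$ such that $f''\ge4$ on $[K_1,\infty)$. Put
$$\Lambda=f'(K_1),\qquad k=S(\Lambda)\ge K_1,\qquad\sigma=S(\max\{\mu,\Lambda\}),\qquad\varrho=|u-\sigma|.$$
Since $\phi\ge0$, the inequality $\mu\ge\Lambda$ implies $u\ge K_1$. Hence $|\nabla\sigma|\le|w|$. By Minkowski's inequality and (A2), the function
$$\alpha(x)=\int J_\varepsilon(x-y)|\sigma(y)-\sigma(x)|\,dy$$
satisfies $\|\alpha\|_2\le C\varepsilon\|w\|_2$.

We have $f'(u)-f'(\sigma)=\phi-\sigma-(\Lambda-\mu)^+$. Thus $4\varrho\le|\phi-\sigma|$, unless $\mu<\Lambda$ and $u\le k$. In that remaining case, $\sigma=k$ and $\varrho\le k$. Consequently,
$$\varrho\le\tfrac14J_\varepsilon*\varrho+\alpha+k1_{\{\sigma=k\}}. \tag{5.3}$$

*Step 2: Localisation.* Put $\zeta=\min\{\sigma-k,1\}$, $\varrho_1=(\varrho-2k)^+$ and $\omega=\varrho_1+\zeta\varrho$. The function $\omega$ is bounded and vanishes outside a set of finite measure.

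Inequality (5.3) gives $\varrho_1\le\frac14J_\varepsilon*\varrho_1+\alpha$. Moreover,
$$\zeta(x)\varrho(y)\le\omega(y)+2k|\sigma(x)-\sigma(y)|,$$
so multiplying (5.3) by $\zeta$ gives $\zeta\varrho\le\frac14J_\varepsilon*\omega+C\alpha$. Adding the two bounds, we find $\omega\le\frac12J_\varepsilon*\omega+C\alpha$. Hence $\|\omega\|_2\le C\varepsilon\|w\|_2$.

Let $u(x)>K_0:=3k+2$. Then either $\zeta(x)=1$ or $\omega(x)\ge1$, so $1-\zeta(x)\le\omega(x)$. Also, $\varrho\le\omega+2k(1-\zeta)$ everywhere. It follows that, for a.e. $y$,
$$|u(y)-u(x)|\le C\big(\omega(x)+\omega(y)+|\sigma(y)-\sigma(x)|\big).$$
Integrate this against $J_\varepsilon(x-y)$ and $|\nabla J_\varepsilon(x-y)|$, and use $\int\nabla J_\varepsilon=0$. This bounds the last two terms in (5.1). The first term is then controlled by the identity $f''(u)\nabla u=u^{-1/2}w+\nabla\phi$.

*Step 3: Integrability.* Define $z\ge0$ by $z^{q-1}=(u^{q-1}-\frac{q-1}q\phi)^+$. This is a function of $\mu$, and it satisfies $z\le u$ and $|\nabla z^{q-1/2}|\le C|w|$. The Gagliardo–Nirenberg inequality gives
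$$\int z^p\le C\|w\|_2^2\Big(\int z^q\Big)^{2/d}.$$
We have $u^p\le C(z^p+\phi^{p/(q-1)})$ and $1<p/(q-1)<p$. By Young's inequalities,
$$\|u\|_p^p\le C\|z\|_p^p+\tfrac12\|u\|_p^p+C\|u\|_1.$$
This proves (5.2). ∎

**Proof of Lemma 4.1.** *Step 1: The flux at high densities.* By (5.1), $(u_\varepsilon(t)-K_0)^+$ is relatively compact in $L^2_{\rm loc}$ along admissible subsequences. Where a limit is positive, $u_\varepsilon(t)$ converges in measure to $u(t)$. Where it vanishes, $u(t)\le K_0$. So the limit is $y(t):=(u(t)-K_0)^+$.

By (S), $(u_\varepsilon-K_0)^+\to y$ locally in measure in $Q_T$. By (5.1), $y\in L^2(0,T;H^1)$. In particular, $j=-\sqrt u\,w$ on $\{u>K_0\}$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ near $0$ and $\Theta''\in C_c^\infty((K_0,\infty))$. Put $\vartheta=\Theta''/F''$. Then
$$\vartheta(u_\varepsilon)u_\varepsilon^{-1/2}w_\varepsilon=\nabla\Theta'(u_\varepsilon)+\nabla\big(\vartheta(u_\varepsilon)(u_\varepsilon-\phi_\varepsilon)\big)-(u_\varepsilon-\phi_\varepsilon)\nabla\vartheta(u_\varepsilon).$$
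By (5.1), the last two terms tend to zero in distributions. Therefore
$$j\cdot\nabla\Theta'(u)=-\vartheta(u)|w|^2\le0. \tag{5.4}$$
By convexity we also have $\int_{Q_T}|j|^2/u\le\liminf\int_{Q_T}|w_\varepsilon|^2<\infty$.

*Step 2: The limit is bounded.* Let $K_2=\max\{K_0,\|u_0\|_\infty\}+1$, and choose $\Theta$ with $\operatorname{supp}\Theta''=[K_2,K_2+1]$. Denote spatial mollification on the scale $\rho$ by a superscript. Then
$$\int\Theta(u^\rho(t))=\int_{Q_t}\nabla\Theta'(u^\rho)\cdot j^\rho . \tag{5.5}$$

If $u^\rho(x)\ge K_2$, then $y^\rho(x)\ge1$. By Poincaré's inequality, the fraction of $B_\rho(x)$ on which $y=0$ is at most $C\rho\langle|\nabla y|\rangle_{B_\rho(x)}$. Writing $u=K_0+y-(K_0-u)^+$, we obtain
$$|\nabla u^\rho(x)|\le C\langle|\nabla y|\rangle_{B_\rho(x)}.$$
Hence $\nabla\Theta'(u^\rho)\rightharpoonup\nabla\Theta'(u)$ in $L^2(Q_T)$.

Let $\kappa\in C_c(\mathbb R)$ equal $1$ on $\operatorname{supp}\Theta''$. Since $|j^\rho|^2\le u^\rho(|j|^2/u)^\rho$, generalised dominated convergence gives $\kappa(u^\rho)j^\rho\to\kappa(u)j$ in $L^2(Q_T)$.

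We may thus pass to the limit in (5.5). By (5.4) and Fatou's lemma, $\Theta(u(t))=0$. So $u\le K_2$, and consequently $j\in L^2(Q_T)$.

*Step 3: Truncation.* Let $K=K_2+1$ and $y_\varepsilon=(u_\varepsilon-K)^+$. By Step 1, tightness and (5.2),
$$(u_\varepsilon-K_2)^+\to0\quad\text{in }L^1\cap L^{2q-1}.$$
This holds on $Q_T$, and also at a.e. fixed time along admissible subsequences. It gives the assertions on $\hat u_\varepsilon$ and $\hat e_\varepsilon$, and it shows that $|\{u_\varepsilon>K\}|\to0$. Finally,
$$\hat w_\varepsilon-w_\varepsilon=-\big(w_\varepsilon+\sqrt K\,\nabla\phi_\varepsilon\big)1_{\{u_\varepsilon>K\}}+\sqrt{\hat u_\varepsilon}\;J_\varepsilon*\nabla y_\varepsilon .$$
Both terms are bounded in $L^2$ by (5.1). The first is supported on sets of vanishing measure, so it converges weakly to zero. In the second, $J_\varepsilon*\nabla y_\varepsilon\rightharpoonup0$, so the product converges weakly to zero wherever $\hat u_\varepsilon$ converges locally in measure. ∎

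## 6 Appendix

**Proof of Lemma 2.1.** We fix $\varepsilon$ and omit it, except on the kernel. We use the standard convex chain rule (cf. [1, Lemma 1.5]). Let $u$ be as in (P3), and let $\Psi$ be convex and $C^1$, with $\Psi(u)\in L^\infty(0,T;L^1)$ and $\Psi'(u)\in L^2(0,T;H^1)$. Then
$$\frac d{dt}\int_\Omega\zeta\Psi(u)=\langle\partial_tu,\zeta\Psi'(u)\rangle$$
for bounded Lipschitz weights $\zeta\ge0$. For $\zeta=1$, this may be integrated from $0$ to a.e. $t$. The weighted formula follows by bounding $\Psi(u^h)-\Psi(u)$ between $\Psi'(u)(u^h-u)$ and $\Psi'(u^h)(u^h-u)$.

Let $T_k$ be the projections onto compact intervals that contain $s_+$ and exhaust $I$. Apply the chain rule with $\Psi'=f'\circ T_k$. This is permitted because $f'(T_ku)$ is a Lipschitz function of $B(u)$. In case (KS) with $\zeta=1$, first subtract the constant $f'(T_k0)$ and use conservation of mass. We have
$$j\cdot\nabla f'(T_ku)=-|\nabla H(T_ku)|^2+\sqrt{b(u)}\,\nabla\phi\cdot\nabla H(T_ku).$$

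Since $|f'(T_ku)|\le|f'(u)|+C$, the boundary term is bounded uniformly in $k$. Taking $\zeta=1$ therefore shows that $\nabla H(u)\in L^2(Q_T)$. Because $\sqrt{b(u)}f'(u)$ is bounded, dominated convergence then gives
$$\frac d{dt}\int_\Omega\zeta f(u)=\int_\Omega\big(f'(u)\,j\cdot\nabla\zeta-\zeta\,w\cdot\nabla H(u)\big)+\int_\Gamma\zeta rf'(u)$$
for $\zeta=1$ and for $\zeta\in C_c^\infty(\mathbb R^d)$.

The kernel is even and convolution with it maps $L^2$ into $H^1$. Hence
$$\frac d{dt}\,\frac12\int_\Omega\zeta u\phi=\frac12\big\langle\partial_tu,\ \zeta\phi+J_\varepsilon*(\zeta u)\big\rangle .$$
Subtracting the two identities gives (2.5), first for products of functions of $x$ and $t$, and then by density. Taking $\zeta=1$ and adding the wall equation tested with $\theta$ gives (2.4). ∎

**Remark 6.1.** For the Giacomin–Lebowitz equation with $L<\infty$, weak solutions can be constructed by the usual regularisation, which we only indicate since it is not used above. Replace $f''$ and $b$ by $f''\circ T_k$ and $b\circ T_k$. Their product is the constant $\tau$, so the system is semilinear with nonlinearities of linear growth, and Galerkin's method applies. The energy identity bounds $\nabla u$, $\nabla_\Gamma v$, $r$ and the regularised entropy uniformly in $k$. The Aubin–Lions lemma then allows passage to the limit in $Q_T$ and on $\Sigma_T$.
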